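# INTRUDER STATES WITH ARBITRARY COUPLING AND THEIR EFFECT ON LEVEL REPULSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

The level repulsion produced by an intruder state in an infinite random-matrix background is determined without perturbation theory. The couplings $v$ are independent and may have any common distribution with a finite moment of order above two. For a GOE background the repulsion is quartic if and only if $\langle |v|^{-4}\rangle$ and $\langle |v|^{6}\rangle$ are finite, and its amplitude is found in closed form. For any Dyson index $\beta>0$ the repulsion exponent is $\min(3\beta+1,\,2\alpha,\,\beta+\gamma,\,4\gamma)$, where $\alpha$ and $\gamma$ are the tail indices of $|v|^2$ at zero and at infinity. Constant coupling is also shown to minimise the long-time revival probability.

## I. Introduction

The question of how one extra state alters the fluctuations of a Gaussian orthogonal ensemble (GOE) arose in nuclear physics [1] and returned in the study of revivals [2]. Flores, Hernández-Saldaña, Leyvraz and Seligman [3] found numerically that Gaussian coupling leaves the repulsion linear, whereas constant coupling makes it quartic. Their perturbative explanation was that close pairs then come only from triplets of background levels, which suggests the power $3\beta+1$ for Dyson index $\beta$. They left open whether realistic matrix elements are constant enough to give the effect.

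Both extremes have since been studied further. Rank-one perturbations with Gaussian amplitudes of the matching symmetry preserve the local statistics [4,5]. For equal residues the problem is that of the critical points of a characteristic polynomial. There Sodin [6] proved for $\beta=2$ that $k$ close critical points are about as rare as $k+1$ close eigenvalues, and bounded the amplitude. For a Poisson background, correlations have been calculated for general residues [7,8], by methods that rely on the independence of the levels.

Here we solve the problem for a correlated background and a general coupling distribution. We give a necessary and sufficient condition for the power $3\beta+1$, its exact amplitude, and the exponent that replaces it when the condition fails. The triplet mechanism of [3] turns out to compete with three others. In particular, the absence of small couplings is neither necessary nor sufficient for quartic repulsion.

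We then consider the inverse participation ratio. It is known exactly for complex Gaussian coupling [9], and we obtain a formula for any coupling.

## II. The models

The background levels $E_j$ form the bulk limit of the Gaussian ensemble of index $\beta>0$, with unit density. This is the stationary process Sine$_\beta$ [10], and $\beta=1,2,4$ give the GOE, GUE and GSE. We use two of its properties.

**(B1)** [11, Theorem 1.1] The levels outside a bounded set $\Lambda$ determine the number $n$ of levels inside. Given the former, the latter have a joint density proportional to
$$
\prod_{i<j}|x_i-x_j|^\beta\prod_i\omega(x_i),\qquad 
\omega(x)=\lim_{R\to\infty}\prod_{E_j\notin\Lambda,\ |E_j|\le R}|1-x/E_j|^\beta . \tag{2.1}
$$

**(B2)** The number $n(r)$ of levels in an interval of length $r$ satisfies $\langle|n(r)-r|^p\rangle\le C_p(1+r)^{p/2}$ for every $p\ge1$.

Property (B2) follows from [10, Propositions 4 and 9]. There $2\pi n(r)$ is distributed as the final value of the diffusion $d\vartheta=2\pi r(\beta/4)e^{-\beta t/4}dt+2\sin(\vartheta/2)dB_t$, with $\vartheta(0)=0$. For $r\ge1$, run it until the remaining total drift is one. Up to that time the martingale part has quadratic variation $O(1+\log r)$, and the later increment has uniformly exponential tails.

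The intruder has energy zero and couples to $E_j$ through $v_j$:
$$
H=\begin{pmatrix}0&{\bf v}\\ {\bf v}^\dagger&{\rm diag}(E_j)\end{pmatrix}. \tag{2.2}
$$
The weights $w_j=|v_j|^2>0$ are independent of each other and of the background, and have a common law $\mu$. Our only assumption is that $\langle w^q\rangle<\infty$ for some $q>1$. This is slightly more than a finite spreading width $2\pi\langle w\rangle$. Models I and II of [3] are the Gaussian and the constant case.

We keep the levels with $|E_j|\le R$ and let $R\to\infty$. The eigenvalues then tend to the zeros of
$$
g(z)=z+\lim_{R\to\infty}\sum_{|E_j|\le R}\frac{w_j}{E_j-z}, \tag{2.3}
$$
a random function of the kind studied in [12]. The part of the sum with $w_j$ replaced by $\langle w\rangle$ converges by (B2) and partial summation. The rest converges because its terms are conditionally independent and centred, with summable moments of order $\min(q,2)$. Shifting the centre of the cutoff does not change the limit, and all sums below are understood in this way.

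The function $g$ increases from $-\infty$ to $+\infty$ between poles. Each spacing of $H$ therefore traps exactly one background level.

## III. Spectral statistics: exact results

Fix a bounded energy interval $I$ of length $|I|>0$, inside or outside the spreading width. Let $N(s)$ be the mean number of spacings of length at most $s$ whose trapped level lies in $I$. A spacing density $\kappa s^\nu$ corresponds to $N(s)\sim|I|\kappa s^{\nu+1}/(\nu+1)$.

As three background levels merge, their correlation function behaves as $R_3\sim c_\beta\prod_{i<j}|x_i-x_j|^\beta$, with $0<c_\beta<\infty$ (Lemma 1 below). For the GOE, $c_1=\pi^4/45$. Indeed, deleting alternate levels gives the GSE [13], whose spacing density $16\pi^4s^4/135$ at the origin [14] must equal $2c_1(2s)^4/6$.

Given three independent weights, put $p_j=w_j/(w_0+w_1+w_2)$. Let $V_0,V_1,V_2$ be the vertices of a plane triangle with sides $|V_i-V_j|=p_i+p_j$. Its area is $A=\sqrt{p_0p_1p_2}$. With ${\bf n}=(\cos\varphi,\sin\varphi)$ define
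$$
Q=(2A)^{-3\beta-1}\int_0^{2\pi}\prod_{i<j}|{\bf n}\cdot(V_i-V_j)|^\beta\,d\varphi,
\qquad \kappa=\frac{c_\beta}{6}\langle Q\rangle\in(0,\infty]. \tag{3.1}
$$

**Theorem 1.** *For every such coupling law,*
$$
\lim_{s\to0}\frac{N(s)}{s^{3\beta+2}}=\frac{|I|\,\kappa}{3\beta+2}. \tag{3.2}
$$
*The limit is finite if and only if*
$$
\langle|v|^{-3\beta-1}\rangle<\infty\quad\text{and}\quad\langle|v|^{4\beta+2}\rangle<\infty . \tag{3.3}
$$
*For the GOE,*
$$
\kappa=\frac{\pi^4}{270}\left\langle\frac{(w_0+w_1+w_2)^3}{w_0^2\,(w_0+w_1)}\right\rangle\ \ge\ \frac{\pi^4}{20}, \tag{3.4}
$$
*with equality exactly when $|v|$ is constant.*

The amplitude depends neither on the energy nor on the overall coupling strength. For model II it is $27/64$ of the GSE amplitude. The resemblance to the GSE seen in [3] is thus inexact even at the shortest range.

To describe all couplings, we introduce the indices
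$$
\alpha=\sup\{r\ge0:\langle w^{-r}\rangle<\infty\},\qquad \gamma=\sup\{r\ge0:\langle w^{r}\rangle<\infty\}>1,
$$
either of which may be infinite.

**Theorem 2.** *For every such coupling law,*
$$
\liminf_{s\to0}\frac{\log N(s)}{\log s}=1+\nu,\qquad 
\nu=\min(3\beta+1,\ 2\alpha,\ \beta+\gamma,\ 4\gamma). \tag{3.5}
$$
*The lower limit is a limit if each tail of $\mu$ is regularly varying or decays faster than every power.*

The four entries correspond to four ways of making a small spacing:

- a triplet of background levels;
- one weakly coupled level;
- a doublet near one strongly coupled level;
- an ordinary level between two strongly coupled ones.

The last can dominate only if $\beta>3$, and so it does occur for the GSE.

When weak couplings dominate we can say more. Let $x_j$ be the positions of the other background levels as seen from a typical one. Denote their law, together with the weights, by $P_0$ (the Palm distribution), and the corresponding average by $\langle\cdot\rangle_0$. A condition after a semicolon restricts an average to that event. Put
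$$
h(z)=z+\sum_{j\ne0}\frac{w_j}{x_j-z},\qquad D=h'(0)=1+\sum_{j\neq0}\frac{w_j}{x_j^2}.
$$

**Theorem 3.** *Suppose that $\mu(w\le t)\sim a\,t^\alpha$ as $t\to0$, with $a,\alpha>0$.*

*(i) If $2\alpha<\min(3\beta+1,\beta+\gamma,4\gamma)$, then*
$$
N(s)\sim \frac{a}{4^\alpha}\,{\rm B}(\tfrac12,\alpha+1)\,\big\langle D^{1+\alpha};\,-h(0)\in I\big\rangle_0\ s^{2\alpha+1}, \tag{3.6}
$$
*where ${\rm B}$ is the beta function, and the coefficient is finite and positive.*

*(ii) If $2\alpha=3\beta+1$ and $\langle w^{2\beta+1}\rangle<\infty$, then for small $s$, $N(s)$ lies between two positive multiples of $s^{3\beta+2}\log(1/s)$.*

Some examples for the GOE show the range of behaviour. If $w$ has a $\chi^2$ law with $m$ degrees of freedom, the repulsion is $s,\ s^2,\ s^3,\ s^4\log(1/s)$ for $m=1,2,3,4$, and $s^4$ for $m\ge5$. Log-normal couplings give quartic repulsion however broad they are. Couplings bounded away from zero, with ${\rm Prob}(|v|>t)\sim t^{-4}$, give only $\nu=3$.

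## IV. Spectral statistics: singlets, doublets and triplets

The proof has five steps. First we bound the correlations of the background. Second we show that the sums in the secular function become large essentially only through a single term. Third we bound the number of small spacings. Fourth we evaluate the contribution of triplets, which gives Theorem 1. Finally we construct the competing configurations, which gives Theorems 2 and 3.

Measure energies from the trapped level. If that level is at $E$, the secular function is
$$
g_E(z)=E+h(z)-w_0/z .
$$
Let $\lambda_-<0<\lambda_+$ be its zeros adjacent to the origin, and let $\Omega_E$ be the event $\lambda_+-\lambda_-\le s$. Stationarity gives
$$
N(s)=\int_I P_0(\Omega_E)\,dE. \tag{4.1}
$$
We take $s\le1/2$ and $I\subset[-L,L]$, with $L\ge1$. Positive constants $c,C$ may depend on $\beta$, $\mu$, $I$ and fixed exponents.

To *pin* levels at $x=(x_1,\dots,x_k)$ means to use the following measure $P_x$. It is the law of the remaining levels and weights, given levels at $x_0=0,x_1,\dots,x_k$, multiplied by $R_{k+1}(0,x)$. By Campbell's formula, integrating $P_x$ over $x$ counts $k$-tuples of levels. Statements about $P_x$ hold for almost every $x$. The weights of pinned levels are independent of everything else and are averaged last.

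We write
$$
\Delta=\prod_{0\le i<j\le k}\min(1,|x_i-x_j|),\qquad t_j=w_j/x_j .
$$
With sums over the unpinned levels only, we also set
$$
G=\sum_{|x_j|>1}\frac1{x_j},\qquad S=\Big|\sum t_j\Big|+\sum|t_j|\min(1,1/|x_j|).
$$
If no unpinned level lies within $2s$ of the origin, then
$$
\Big|E+z+\sum\frac{w_j}{x_j-z}\Big|\le L+1+S\qquad(|z|\le s,\ E\in I). \tag{4.2}
$$

### First step: the background

Much finer information on merging levels is available [15]. We need a bound that also controls distant levels, so we give a proof.

**Lemma 1.** *(a) For all $k,p\ge0$, $\int(1+|G|)^p\,dP_x\le C\Delta^\beta$.*

*(b) $R_3(0,x_1,x_2)/\Delta^\beta\to c_\beta\in(0,\infty)$ as $x_1,x_2\to0$.*

*(c) Under $P_0$, the law of $h(0)$ has no atoms and gives positive mass to every interval.*

*Proof.* Take closed unit intervals $U_0,\dots,U_k$, and apply (B1) to the set $\Lambda$ of points within distance one of their union. Let $B$ be the supremum of $|\sum_{E_j\notin\Lambda}(E_j-x)^{-1}|$ over $x\in\bigcup U_i$. For $x\in U_i$ this sum differs by at most $n$ from the sum over all levels farther than one from $U_i$. By partial summation and (B2), $B$ and $n$ therefore have all moments, uniformly in the positions of the $U_i$.

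Condition on the outside levels and on all but $k+1$ of the inside ones. The remaining density is proportional to $\prod|x_i-x_j|^\beta\prod\psi(x_i)$. Here $\psi=\omega|f|^\beta$, and $f$ is a polynomial of degree less than $n$.

On $U_i$ we have $|\omega'/\omega|\le\beta B$. Take a subinterval of length $1/(1+B)$ containing the maximum point of $\psi$ on $U_i$, and apply Markov's inequality for the derivative of $f$ there. This gives an interval $J_i\subset U_i$ of length $\ell=1/(4n^2(1+B))$ on which $\psi\ge(2e)^{-\beta}\max_{U_i}\psi$.

On a fixed fraction of $\prod J_i$ all mutual distances exceed $c\ell$. Restricting the normalising integral to this set shows that the normalised density on $\prod U_i$ is at most $C\ell^{-C}\Delta^\beta$. There are at most $n^{k+1}$ choices of the levels, and $|G|\le B+n$. Averaging and using stationarity proves (a).

For (b), take all $U_i=[-1/2,1/2]$. The conditional three-point function divided by $\Delta^\beta$ is continuous, is positive when $n\ge3$, and has the integrable bound just found. Dominated convergence applies.

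For (c), take $\Lambda$ to be an arbitrarily long interval. The density (2.1) is positive, and $h(0)$ is strictly monotone in the position of a neighbouring level. It takes all real values as the left and right neighbours move. ∎

### Second step: large sums

We use the standard truncation argument for sums with heavy tails. Put $q_0=\min(q,2,1+\beta)>1$.

**Lemma 2.** *For each $k$ and $p$ there is an $M\ge1$ such that, for $Y>0$ and $T\ge1$,*
$$
P_x(S\ge Y,\ \max|t_j|<Y/M)\le C(1+Y)^{-p}\Delta^\beta, \tag{4.3}
$$
$$
P_x(S\ge Y)\le C(1+Y)^{-q_0}\Delta^\beta, \tag{4.4}
$$
$$
P_0(D\ge T,\ \max w_j/x_j^2<T/M)\le CT^{-p}. \tag{4.5}
$$
*The maxima are over unpinned levels.*

*Proof.* We may assume $Y\ge1$. By Lemma 1(a), the $P_x$-integral of the number of $m$-tuples with all $|t_j|\ge y$ is at most
$$
C\Delta^\beta\Big\langle\int_0^{w/y}\min(1,u)^\beta du\Big\rangle^m\le C\Delta^\beta y^{-mq_0}. \tag{4.6}
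$$
Take $y=\sqrt Y$, $m\ge2p$ and $M=4m$. Outside a set of the measure allowed in (4.3), fewer than $m$ terms exceed $\sqrt Y$. If each is below $Y/M$, they contribute at most $Y/2$ to $S$.

Let $S'$ be formed like $S$ from the truncated terms $t_j'=t_j{\bf 1}(|t_j|\le\sqrt Y)$. Put $Z=\sum\min(1,|x_j|^{-q_0})$. By Lemma 1(a), every moment of $Z$ under $P_x$ is at most $C\Delta^\beta$.

Levels with $|x_j|\le1$ contribute at most $2\sqrt Y Z$ to $S'$. Given the positions, the other terms are independent and bounded by $\sqrt Y$. Their conditional averages satisfy
$$
\sum\langle t_j'^2\rangle\le CYZ,\qquad 
\Big|\sum\langle t_j'\rangle\Big|\le\langle w\rangle|G|+CZ,\qquad 
\sum\frac{\langle|t_j'|\rangle}{|x_j|}\le CZ .
$$
Rosenthal's inequality and Lemma 1(a) now give $\int S'^{\,r}dP_x\le CY^{r/2}\Delta^\beta$ for every $r\ge2$. Hence $P_x(S'\ge Y/2)\le CY^{-r/2}\Delta^\beta$, which proves (4.3). Adding (4.6) with $m=1$ gives (4.4).

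The same argument proves (4.5). The mean number of $m$-tuples with $w_j/x_j^2\ge\sqrt T$ is at most $CT^{-m/4}$, and the conditional means of the terms with $|x_j|>1$ sum to at most $CZ$. ∎

### Third step: upper bounds

Call $\theta>0$ *admissible* if, for some $q>1$ with $\langle w^q\rangle<\infty$,
$$
\theta\le\min(3\beta+1,\ \beta+q,\ 4q)\quad\text{and}\quad\langle w^{-\eta/2}\rangle<\infty,\qquad \eta=\max(\theta-\beta,0). \tag{4.7}
$$
We shall prove that every admissible $\theta$ satisfies
$$
N(s)\le Cs\,\big\langle\min(1,s^2/w)^{\theta/2}\big\rangle . \tag{4.8}
$$

Use Lemma 2 with $p=\theta+\beta+1$ and a common $M$ for $k\le2$. Choose $K_2\ge K_1\ge16M$. Constants will be independent of $K_1,K_2$ unless indicated. Let $d_1\le d_2$ be the distances from the origin to the two nearest other levels. We split $N=N_1+N_2+N_3$ into

- singlets, with $d_1>K_1s$ and $d_2>K_2s$;
- doublets, with $d_1\le K_1s$ and $d_2>K_2s$;
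- triplets, with $d_2\le K_2s$.

*Triplets.* Lemma 1(a) gives $N_3\le C(K_2s)^{3\beta+2}$.

*Doublets.* Pin the level $x_1$ with $|x_1|\le K_1s$. Consider the zero $\lambda_\pm$ on the side opposite to $x_1$. There the terms $-w_0/z$ and $w_1/(x_1-z)$ have the same sign. By (4.2), $\Omega_E$ therefore requires
$$
Y:=\frac{w_0+w_1}{(K_1+1)s}\le L+1+S .
$$
By (4.3), apart from a set of measure $C(1+Y)^{-p}\Delta^\beta$, we then have $Y\ge1$ and a further level with $|t_2|\ge cY$. That level satisfies $K_2s<|x_2|\le Cr_2$, where $r_2=w_2/Y$.

Pin it too. Now $\Delta\le2|x_1|\min(1,|x_2|)^2$, so integration over $x_2$ gives a factor
$$
Cr_2\min(1,r_2)^{2\beta}\le Cr_2^{\max(1,\eta)}\le Cw_2^{\max(1,\eta)}Y^{-\eta}.
$$
Integrating over $x_1$, we obtain
$$
N_2\le C_{K_1}s^{\beta+1}\left[\langle(1+Y)^{-\theta}\rangle+
s^\eta\Big\langle\frac{w_2^{\max(1,\eta)}}{(w_0w_1)^{\eta/2}};\ \frac{w_2}{w_0+w_1}\ge\frac{cK_2}{K_1}\Big\rangle\right]. \tag{4.9}
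$$
The last average is finite by (4.7), and $(1+Y)^{-\theta}\le Y^{-\eta}$. Thus $N_2\le C_{K_1}s^{\theta+1}$.

*Singlets.* Here $h'\le4D$ on $[-s,s]$. Subtracting the two equations $E+h(\lambda_\pm)=w_0/\lambda_\pm$ gives $w_0\le4D|\lambda_+\lambda_-|$. Moreover $E+h$ changes sign between $\lambda_-$ and $\lambda_+$. So $\Omega_E$ requires
$$
w_0\le Ds^2,\qquad |E+h(0)|\le4Ds. \tag{4.10}
$$
For $T=1,2,4,\dots$ put
$$
\Psi(T)=\int_I P_0\big(d_1>K_1s,\ T\le D<2T,\ |E+h(0)|\le8Ts\big)\,dE .
$$
Since $w_0$ is independent of $h$,
$$
N_1\le\sum_T\mu(w\le2Ts^2)\,\Psi(T). \tag{4.11}
$$
We claim that $\Psi(T)\le CsT^{-\theta/2}$. The reason is that a large $D$ needs one large term in $h(0)$, and a second term must cancel it.

For a given configuration, the integral over $E$ is at most $\min(2L,16Ts)$. By (4.5), configurations with every $w_j/x_j^2<T/M$ contribute at most $CsT^{-\beta-\theta/2}$. Otherwise pin a level with $T/M\le w_1/x_1^2\le2T$, and now set
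$$
Y=\sqrt{w_1T},\qquad r_1=Y/T .
$$
Then $|x_1|\le\sqrt M r_1$ and $|t_1|\ge Y/\sqrt M$. Since $|x_1|>K_1s$, we also have
$$
w_1\ge K_1^2Ts^2/M,\qquad |t_1|\ge K_1Ts/M\ge16Ts .
$$
The condition $|E+h(0)|\le8Ts$ thus forces $S\ge|t_1|/2-L$.

Apply (4.3) again. Apart from a set of measure $C(1+Y)^{-p}\Delta^\beta$, we have $Y\ge1$ and another level with $|t_2|\ge cY$. The exceptional set contributes at most
$$
CTs\,\langle r_1^{\beta+1}(1+Y)^{-p}\rangle\le CsT^{-\beta}\langle(1+Y)^{-\theta}\rangle .
$$

In the remaining case pin $x_2$ as well, so that $|x_2|\le Cr_2$ with $r_2=w_2/Y$. Put $u=1+Ts$. There are three estimates to combine.

1. The integral over $E$ is at most $CTs/u$.
2. It vanishes unless $|t_1+t_2|\le S+8Lu$. By (4.4), this event has measure at most $C\Delta^\beta(1+|t_1+t_2|/u)^{-q_0}$.
3. We have $|dx_2|=w_2|dt_2|/t_2^2\le C(r_2/Y)|dt_2|$. As $q_0>1$, the integral over $x_2$ is at most $C(ur_2/Y)\sup\Delta^\beta$.

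The integral over $x_1$ gives a factor $Cr_1$, and $Tr_1=Y$. Write $\tilde r=\min(1,r)$, so that $\Delta\le C\tilde r_1\tilde r_2\max(\tilde r_1,\tilde r_2)$. The contribution is then at most
$$
Cs\,\big\langle r_2\,(\tilde r_1^{\,\beta}\tilde r_2^{\,2\beta}+\tilde r_1^{\,2\beta}\tilde r_2^{\,\beta});\ Y\ge1\big\rangle .
$$
Each of the two terms has the form $r_2\tilde r_1^{\,b_1}\tilde r_2^{\,b_2-1}$, where $(b_1,b_2)$ is $(\beta,2\beta+1)$ or $(2\beta,\beta+1)$. Choose
$$
e_1=\min(b_1,\ \theta/2+q),\qquad e_2=\min(b_2,\ q)\ge1 .
$$
The possible values of $e_1+e_2$ are $3\beta+1$, $b_1+q$, $\theta/2+q+b_2$ and $\theta/2+2q$. By (4.7), all are at least $\theta$. For $Y\ge1$ the term is therefore bounded by
$$
r_1^{e_1}r_2^{e_2}\,Y^{e_1+e_2-\theta}=T^{-\theta/2}\,w_1^{e_1-\theta/2}\,w_2^{e_2}.
$$
Collecting the contributions, and summing over the two choices of $(b_1,b_2)$, we find
$$
\Psi(T)\le CsT^{-\beta}\big[T^{-\theta/2}+\langle(1+Y)^{-\theta}\rangle\big]
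+CsT^{-\theta/2}\sum\big\langle w_1^{e_1-\theta/2}w_2^{e_2};\ w_1\ge K_1^2Ts^2/M\big\rangle . \tag{4.12}
$$
The last averages are finite, because $-\eta/2\le e_1-\theta/2\le q$ and $e_2\le q$. Also $\langle(1+Y)^{-\theta}\rangle\le CT^{-\eta/2}$ and $\beta+\eta/2\ge\theta/2$. This proves the claim.

Summing the geometric series in (4.11) gives (4.8) for $N_1$. For fixed $K_1,K_2$ the other two parts are $O(s^{\theta+1})$, and the right side of (4.8) absorbs them.

### Fourth step: the amplitude

Fix $K_2$ and pin two levels at $x_j=s\xi_j$, with $|\xi_j|\le K_2$ and $\xi_0=0$. Configurations with a fourth level within $K_2s$ contribute $O(s^{6\beta+3})$. By (4.4), those with $S\ge s^{-1/2}$ contribute $o(s^{3\beta+2})$. For all others, (4.2) gives
$$
s\,g_E(s\zeta)=\sum_{j=0}^2\frac{w_j}{\xi_j-\zeta}+O(s^{1/2})\qquad(|\zeta|\le1).
$$
The sum has two simple zeros, one on each side of its middle pole. Their distance $\sigma$ satisfies
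$$
\sigma^2=[(1-p_1)\xi_1+(1-p_2)\xi_2]^2-4p_0\xi_1\xi_2 . \tag{4.13}
$$
Up to a null set, $\Omega_E$ thus becomes the event that $\xi_0$ is the middle pole and $\sigma<1$.

We apply Lemma 1 and dominated convergence. The two pinned levels are unordered, which gives a factor $1/2$. The weights are exchangeable, so as $K_2\to\infty$ the condition on the middle pole gives a factor $1/3$. Therefore
$$
\lim_{K_2\to\infty}\lim_{s\to0}\frac{N_3}{s^{3\beta+2}}
=\frac{|I|c_\beta}{6}\Big\langle\int_{\sigma<1}|\xi_1\xi_2(\xi_1-\xi_2)|^\beta d\xi_1d\xi_2\Big\rangle . \tag{4.14}
$$

The Gram matrix of $V_1-V_0$ and $V_2-V_0$ has diagonal entries $(1-p_2)^2$ and $(1-p_1)^2$, off-diagonal entry $p_0-p_1p_2$, and determinant $4A^2$. The matrix of the form (4.13) is its adjugate. Substituting $\xi_j={\bf y}\cdot(V_j-V_0)/(2A)$ therefore gives $\sigma=|{\bf y}|$ and $d\xi_1d\xi_2=d^2{\bf y}/(2A)$. In polar coordinates, (4.14) equals $|I|\kappa/(3\beta+2)$. Since $N\ge N_3$, this proves (3.2) when $\kappa=\infty$.

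To decide when $\kappa$ is finite, remove the side lengths from the integral in (3.1). What remains is a positive continuous function of three directions, so it lies between two positive constants. Ordering the three weights, we see that $Q$ is comparable to
$$
w_{\min}^{-(3\beta+1)/2}\;w_{\rm mid}^{-(\beta+1)/2}\;w_{\max}^{2\beta+1}.
$$
By independence, (3.3) makes its mean finite. Conversely, confine two weights to a compact interval of positive probability in $(0,\infty)$ and let the third vary. This shows that both conditions are necessary.

Assume now (3.3), and take $\theta=3\beta+1$, $q=2\beta+1$. We must show that $N_1$ and $N_2$ are negligible. In (4.9) the first term in brackets is $O(s^\theta)=o(s^\eta)$, and the last average tends to zero as $K_2\to\infty$. So $\limsup_{s\to0}N_2/s^{\theta+1}$ tends to zero as $K_2\to\infty$ at fixed $K_1$.

In (4.11) put $\tau=Ts^2$. The terms with $\tau\notin[1/R,R]$ contribute to $N_1/s^{\theta+1}$ at most
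$$
C\langle w^{-\theta/2};\,w\le2/R\rangle+CR^{-\theta/2},
$$
which is small for large $R$. There are $O(\log R)$ other terms, and for them $T\to\infty$ as $s\to0$. The first part of (4.12) is now $O(sT^{-\beta-\theta/2})$. The averages in its second part are restricted to $w_1\ge K_1^2/(MR)$, and vanish as $K_1\to\infty$. Letting $s\to0$, then $K_2\to\infty$, $K_1\to\infty$ and $R\to\infty$ proves (3.2).

It remains to evaluate $Q$ for $\beta=1$. Let $\chi_j$ be the angle at $V_j$. The zeros of the integrand cut the circle into two arcs of each length $\chi_j$. On an arc of length $\chi_0$, with the side lengths removed, the integral is
$$
\int_{-\chi_0/2}^{\chi_0/2}\Big(\sin^2\frac{\chi_0}2-\sin^2\varphi\Big)\cos\Big(\varphi+\frac{\chi_1-\chi_2}2\Big)d\varphi
=\frac43\sin^3\frac{\chi_0}2\,\cos\frac{\chi_1-\chi_2}2 .
$$
The half-angle and Mollweide formulas give
$$
\sin^2\frac{\chi_0}2=\frac{p_1p_2}{(p_0+p_1)(p_0+p_2)},\qquad 
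\cos\frac{\chi_1-\chi_2}2=\frac{1+p_0}{1-p_0}\sin\frac{\chi_0}2 .
$$
Restoring the side lengths and adding the six arcs, we obtain
$$
Q=\frac16\sum_{j\ne k}\frac1{p_j^2(p_j+p_k)} . \tag{4.15}
$$
This function is symmetric and strictly convex on the simplex. Its unique minimum is $27/2$, at equal weights. Together with $c_1=\pi^4/45$ this gives (3.4) and completes the proof of Theorem 1. ∎

As a check, put formally $\beta=0$ and $c_0=1$ in (3.1). Equal weights then give the slope $\pi\sqrt3/2$ found for a Poisson background in [7].

### Fifth step: the competing configurations

If no other level lies in $[-s/2,s/2]$ and $g_E(-s/2)\le0\le g_E(s/2)$, then $\Omega_E$ occurs. In what follows $s$ is sufficiently small.

*One weak level.* Since $h'\ge1$, it suffices that $d_1>s$, $|E+h(0)|\le s/4$ and $w_0\le s^2/8$. By Lemma 1(c), $-h(0)$ lies in the middle half of $I$ with positive probability. Hence
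$$
N(s)\ge cs\,\mu(w\le s^2/8). \tag{4.16}
$$

For the other two constructions we pin two levels. By Lemma 1 and (4.4), there are constants $\delta_0,C_0>0$ with the following property. Whenever $|x_1|,|x_2|\le\delta_0$, on a set of $P_x$-measure at least $c\Delta^\beta$ no unpinned level lies in $[-\delta_0,\delta_0]$ and the right side of (4.2) is at most $C_0$. We work on this set. We also fix $W_0$ with $\mu[W_0,2W_0]>0$.

*A doublet and one strong level.* Take $x_1\in[s/4,s/2]$, $x_2\in[-\delta_0,-\delta_0/2]$ and $w_0,w_1\le2W_0$. Then $\lambda_+<s/2$ by interlacing. Also
$$
g_E(-s/2)\le C_0+8W_0/s-w_2/\delta_0,
$$
which is negative once $w_2\ge C/s$. Hence
$$
N(s)\ge cs^{\beta+1}\mu(w\ge C/s). \tag{4.17}
$$

*A level between two balancing ones.* Let $2s\le\delta\le\delta_0/5$. Take $w_1,w_2\in[W,2W]$, $x_1\in(-2\delta,-\delta]$, and $x_2$ within $s/4$ of $|x_1|w_2/w_1$. Then $3\delta/8\le x_2\le5\delta$.

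The function $w_1/(x_1-z)+w_2/(x_2-z)$ vanishes within $s/4$ of the origin, and its slope on $[-s/2,s/2]$ is at least $W/(9\delta^2)$. At $z=\pm s/2$ it therefore has the sign of $z$ and modulus at least $Ws/(36\delta^2)$. So $\Omega_E$ occurs if $Ws/\delta^2\ge72C_0$ and $w_0\le Ws^2/(144\delta^2)$. Under the first of these conditions, such configurations contribute at least
$$
cs\,\delta^{3\beta+1}\,\mu[W,2W]^2\,\mu\big(w\le Ws^2/(144\delta^2)\big). \tag{4.18}
$$
Different dyadic values of $\delta$ give disjoint events, because $x_1$ is the left neighbour of the origin. Taking $\delta=\delta_0/5$ and $W=C/s^2$ with $C$ large gives
$$
N(s)\ge cs\,\mu[C/s^2,2C/s^2]^2 . \tag{4.19}
$$

*Proof of Theorem 2.* Every $\theta\in(0,\nu)$ is admissible and has $\langle w^{-\theta/2}\rangle<\infty$. So (4.8) gives $N\le Cs^{1+\theta}$. If $\nu=0$, any $\theta\le\min(\beta,1)$ is admissible and gives $N\le Cs$.

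Conversely, $N\ge cs^{3\beta+2}$ by Theorem 1. If $r>\alpha$, then $\mu(w\le t)\ge t^r$ along a sequence $t\to0$. If $r>\gamma$, then $\mu[W,2W]\ge W^{-r}$ along a sequence $W\to\infty$. Otherwise a moment beyond $\alpha$ or $\gamma$ would be finite. Inserting these bounds in (4.16), (4.17) and (4.19) gives the other three entries of (3.5). For regularly varying tails they hold for all small $t$ and all large $W$, so the limit exists. ∎

*Proof of Theorem 3.* For (i), choose an admissible $\theta$ slightly larger than $2\alpha$. Then $N_2+N_3=o(s^{2\alpha+1})$. By (4.11), singlets with $D\ge T_0$ contribute at most $Cs^{2\alpha+1}T_0^{\alpha-\theta/2}$. For $D<T_0$, (4.10) allows dominated convergence.

Fix a configuration and put $y=E+h(0)$. For any $\epsilon>0$ and small $s$, the slope of $h$ on $[-s,s]$ lies between $(1-\epsilon)D$ and $(1+\epsilon)D$. Both $|\lambda_\pm|$ decrease when the slope increases, so in the limit we may use the constant slope $D$. The spacing is then $\sqrt{y^2+4Dw_0}/D$. For $-h(0)$ in the interior of $I$, the average over $w_0$ and the integral over $E$ give
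$$
\int\mu\Big(w\le\frac{D^2s^2-y^2}{4D}\Big)dy\sim\frac a{4^\alpha}{\rm B}(\tfrac12,\alpha+1)D^{1+\alpha}s^{2\alpha+1}.
$$
For $-h(0)$ outside the closure of $I$ they give zero, and the boundary has probability zero by Lemma 1(c). Letting $T_0\to\infty$ proves (3.6). The coefficient is finite by (4.8) and positive by Lemma 1(c).

For (ii), $\theta=3\beta+1$ is admissible, and (4.8) is the required upper bound. For the lower bound use (4.18) with $W=W_0$. Each dyadic $\delta$ between $2s$ and $s^{2/3}$ contributes at least $cs^{3\beta+2}$, and their number is of order $\log(1/s)$. ∎

The three theorems also hold for the integrated two-point function. Count all pairs of eigenvalues within $s$, assigning each pair to the background level just above its lower member. A singlet carries at most one pair and a doublet at most two. In the limit of the fourth step a triplet carries at most one, and larger clusters contribute $O(s^{6\beta+3})$.

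## V. The revival probability

The intensity of the intruder in the eigenstate at $\lambda_i$ is $I_i=1/g'(\lambda_i)$. The long-time average of the revival probability $|\sum I_ie^{-i\lambda_it}|^2$ is the inverse participation ratio $\sum I_i^2$. We evaluate its mean by spectral averaging [16]. A similar integration over the mean energy is used in [9].

Moving the intruder to energy $\varepsilon$ replaces $g$ by $g-\varepsilon$. By stationarity, this does not change the law of the intensities. Integrate over $0\le\varepsilon\le1$ and change variables to $\lambda$, where $\varepsilon=g(\lambda)$. For any $f\ge0$ this gives
$$
\Big\langle\sum_iI_if(I_i)\Big\rangle=\int d\lambda\,\big\langle f(1/g'(\lambda));\ 0\le g(\lambda)\le1\big\rangle .
$$
The pair $(g(\lambda)-\lambda,\,g'(\lambda))$ has the same law as $(g(0),g'(0))$. After this replacement the integral over $\lambda$ runs over an interval of length one, and the result is $\langle f(1/g'(0))\rangle$. In particular,
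$$
\Big\langle\sum_iI_i^2\Big\rangle=\Big\langle\frac1{1+\sum_jw_j/E_j^2}\Big\rangle
=\int_0^\infty e^{-\tau}\Big\langle\prod_j\hat\mu(\tau/E_j^2)\Big\rangle d\tau, \tag{5.1}
$$
where $\hat\mu(u)=\langle e^{-uw}\rangle$.

Only the unperturbed spectrum enters (5.1), so the correlations between energies and intensities noted in [3] need no separate treatment. The derivation applies equally to a Poisson background. With complex Gaussian coupling of strength $v$ it gives $\int_0^\infty e^{-\tau-\pi v\sqrt\tau}d\tau$, in agreement with [9].

Now apply Jensen's inequality to the weights at fixed $E_j$:
$$
\Big\langle\sum_iI_i^2\Big\rangle\ \ge\ \Big\langle\frac1{1+\langle w\rangle\sum_jE_j^{-2}}\Big\rangle . \tag{5.2}
$$
Equality holds only for constant $w$. At a given spreading width, coupling of constant modulus thus has a strictly smaller mean long-time revival probability than any other.

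## VI. Conclusions

We have determined the repulsion exponent for an intruder in a background of any Dyson index, for every coupling law with a finite moment of order above two. For the GOE it is $\min(4,2\alpha,1+\gamma)$, and the two models of [3] are two points in this family. The quartic law does not require nearly constant matrix elements. It holds exactly when $\langle|v|^{-4}\rangle$ and $\langle|v|^6\rangle$ are finite. Fluctuations of the coupling then only raise its amplitude, as they raise the long-time revival probability.

The results concern integrated distributions as $s\to0$ in the infinite system, and do not say how far in $s$ the leading term extends. In the two regimes dominated by strong couplings we have found the exponent but not the amplitude. The revival probability at finite times has not been treated.

## References

[1] Brody T A, Mello P A, Flores J and Bohigas O 1973 *Lett. Nuovo Cimento* **7** 707

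[2] Gruver J L *et al* 1997 *Phys. Rev. E* **55** 6370

[3] Flores J, Hernández-Saldaña H, Leyvraz F and Seligman T H 1998 Intruder states and their local effect on spectral statistics *J. Phys. A* **31** 1509

[4] Bogomolny E, Leboeuf P and Schmit C 2000 Spectral statistics of chaotic systems with a point-like scatterer, arXiv:nlin/0003016

[5] Najnudel J and Virág B 2019 The bead process for beta ensembles, arXiv:1904.00848

[6] Sodin S 2016 On the critical points of random matrix characteristic polynomials and of the Riemann $\xi$-function, arXiv:1611.10037

[7] Bogomolny E, Gerland U and Schmit C 2000 Singular statistics, arXiv:nlin/0012003

[8] Bogomolny E, Giraud O and Schmit C 2001 Nearest-neighbor distribution for singular billiards, arXiv:nlin/0112028

[9] Kohler H, Sommers H-J and Åberg S 2009 Survival probability of a doorway state in regular and chaotic environments, arXiv:0912.3174

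[10] Valkó B and Virág B 2009 *Invent. Math.* **177** 463, arXiv:0712.2000

[11] Dereudre D, Hardy A, Leblé T and Maïda M 2021 *Comm. Pure Appl. Math.* **74** 172, arXiv:1809.03989

[12] Aizenman M and Warzel S 2015 *Probab. Theory Relat. Fields* **163** 61

[13] Mehta M L and Dyson F J 1963 *J. Math. Phys.* **4** 713

[14] Mehta M L 2004 *Random Matrices* 3rd edn (Amsterdam: Elsevier)

[15] Fang W 2026 Critical and subcritical fusion asymptotics for Sine$_\beta$ correlation functions, arXiv:2609.07239

[16] Simon B and Wolff T 1986 *Comm. Pure Appl. Math.* **39** 75
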